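# Minimising the probabilistic bisimilarity distance: one reduction and a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Tang proved that deciding whether two states of a labelled Markov decision process can be brought below a given bisimilarity distance is ∃ℝ-complete for memoryless strategies and undecidable for general strategies. They also proved that, for general strategies, deciding whether the distance can be made less than one is EXPTIME-complete. We give short proofs of all three results. The three lower bounds come from one lemma, which identifies a distance with the probability that a hidden monitor raises an alarm. The EXPTIME upper bound comes from a maximum principle and one compactness argument.

## 1. Introduction

Write $d_\alpha$ for the probabilistic bisimilarity distance in a labelled Markov decision process (MDP) under a strategy $\alpha$. Definitions are in Section 2.

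**Theorem (Kiefer and Tang [KT24]).** *The input is a finite labelled MDP with rational probabilities, two states $s,t$, and a rational number $\theta$.*

- **(a)** *Deciding whether some memoryless strategy $\alpha$ has $d_\alpha(s,t)<\theta$ is ∃ℝ-complete.*
- **(b)** *It is undecidable whether some general strategy $\alpha$ has $d_\alpha(s,t)<\theta$.*
- **(c)** *Deciding whether some general strategy $\alpha$ has $d_\alpha(s,t)<1$ is EXPTIME-complete.*

### The previous proof

The only previous proof I know is that of [KT24]. It builds and analyses a different MDP for each lower bound.

- Part (a) passes through three normal forms for polynomials.
- Part (b) needs an exact infinite series for the distance, proved by a long two-sided calculation.
- The upper bound in (c) uses coupling policies on infinite Markov chains, Lévy's zero–one law, and three lemmas that extract limiting partitions. It then invokes the attacker–defender game of [KT22], where the distance-zero problem was shown to be EXPTIME-complete.
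- The lower bound in (c) uses both this machinery and the hardness theorem of [KT22].

### What is new

The theorem is not new. The simplification has two sources.

1. **One reduction gives all three lower bounds.** Lemma 1 is proved by a two-step induction. After it, no hardness proof involves couplings or bisimulations.
2. **A maximum principle gives the upper bound in (c).** Lemma 3 rests on the inequality $1-d\le c(1-d)$ with $c<1$. Lemma 4 shows that optimal strategies exist. Together they replace the policies, the zero–one law and the limiting partitions.

No result of [KT24] or [KT22] is assumed. The proof also gives slightly more: (a) and (b) hold for the fixed threshold $\theta=\frac12$, and the EXPTIME-completeness theorem of [KT22] follows along the way.

Several ingredients are known and are reproved here in full.

- The polynomial in Lemma 2, the ∃ℝ upper bound, the random restarts in Section 4.3, and the reachability criterion of Section 5 come from [KT24].
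- Lemma 5 is a fixed-point form of the game in [KT22].
- Checking an alternating machine through one hidden tape cell is standard for games of imperfect information [Rei84, CDHR07, CDH10].
- Polynomials are encoded as reachability probabilities in [WJPK19].
- Lemma 4 is a semicontinuity argument. For finite chains, lower semicontinuity of the distance is in [FKPB25].

### Results used without proof

We use polynomial-time linear programming and four standard facts. None concerns bisimilarity.

- **(E1)** It is undecidable whether a probabilistic automaton with rational probabilities accepts some word with probability greater than $\frac12$ [Paz71, Fij17].
- **(E2)** EXPTIME equals alternating polynomial space [CKS81].
- **(E3)** Deciding whether given integer polynomials of degree at most 2 have a common zero in the closed unit ball is ∃ℝ-hard [Sch13, Lemma 3.9].
- **(E4)** Let $g\in\mathbb Z[x_1,\dots,x_n]$, $n\ge2$, have degree at most 4 and coefficients of absolute value at most $H$, where $H\ge2n+2$. If $g>0$ on the ball $\|x\|^2\le2$, then $g\ge(16H4^n)^{-n8^n}$ there. This is a special case of [JPT13, Theorem 1].

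The original proof also uses (E1), (E3) and a bound of type (E4).

## 2. Preliminaries

### The distance

A *labelled Markov chain* has countably many states. Each state $u$ has a label $\ell(u)$ and a finitely supported successor distribution $\tau(u)$. For a function $f$ from pairs of states to $[0,1]$, put

$$
(\Gamma f)(u,v)=
\begin{cases}
\displaystyle\max_{\omega}\sum_{u',v'}\omega(u',v')\,f(u',v') & \text{if }\ell(u)=\ell(v),\\[1mm]
0&\text{otherwise.}
\end{cases}
$$

Here $\omega$ ranges over the *couplings* of $\tau(u)$ and $\tau(v)$, that is, the joint distributions with these marginals. The *similarity* $\sigma$ is the greatest fixed point of $\Gamma$, and the *distance* is $d=1-\sigma$. This is the usual least-fixed-point definition of $d$ [DGJP99, vBW01], written in terms of $1-d$.

Let $\sigma^0=\Gamma 1$, the indicator of having equal labels, and let $\sigma^{n+1}=\Gamma\sigma^n$. We need two standard facts.

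**(F1)** *The functions $\sigma^n$ decrease to $\sigma$. If $f\le\Gamma f$, then $f\le\sigma$.*

The sequence decreases because $\Gamma$ is monotone. Its limit is a fixed point, because $(\Gamma f)(u,v)$ depends continuously on finitely many values of $f$. By induction, any $f\le\Gamma f$ lies below every $\sigma^n$. This proves both claims.

A *bisimulation* is an equivalence relation in which related states have the same label and the same probability of moving into each class. Write $u\sim v$ if some bisimulation relates $u$ and $v$.

**(F2)** *We have $u\sim v$ if and only if $\sigma(u,v)=1$.*

For a bisimulation $R$, coupling class by class gives $1_R\le\Gamma1_R$, so $\sigma=1$ on $R$. Conversely, if $\sigma(u,v)=1$, then the labels agree and an optimal coupling is supported on $\{\sigma=1\}$. Hence the equivalence relation generated by $\{\sigma=1\}$ is a bisimulation.

### MDPs

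An MDP has a finite set $S$ of labelled states and a finite set $\mathit{Act}$ of actions. Each state $u$ has at least one available action $m$, with successor distribution $\varphi(u,m)$. A *path* is a finite sequence $u_0m_1u_1\cdots m_ku_k$ with $\varphi(u_{i-1},m_i)(u_i)>0$ for all $i$. States are identified with paths of length zero.

A (general) *strategy* $\alpha$ assigns to each path $\rho$ a distribution on the actions available at its last state $\operatorname{last}\rho$. It induces a labelled Markov chain on paths. The path $\rho$ has the label of $\operatorname{last}\rho$ and moves to $\rho mv$ with probability $\alpha(\rho)(m)\,\varphi(\operatorname{last}\rho,m)(v)$. We write $\Gamma_\alpha,\sigma_\alpha,d_\alpha$ for this chain.

A strategy is *memoryless* if $\alpha(\rho)$ depends only on $\operatorname{last}\rho$. It then also induces a chain on $S$. The two chains give the same distances: couplings project and lift along $\operatorname{last}$, so all the iterates $\sigma^n$ agree.

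## 3. The monitor lemma

An *arena* is a finite directed graph with a start vertex $v_0$, in which every vertex has a successor. Each vertex is either *random*, with a fixed rational distribution on its successors, or *controlled*. At controlled vertices a *controller* $\kappa$ chooses a distribution on the successors, depending on the play so far. It is *memoryless* if it looks only at the current vertex. This produces a random play $v_0v_1v_2\cdots$.

A *monitor* is a finite probabilistic automaton that reads $v_1v_2\cdots$. It has an initial state $q_0$, rational transition probabilities $\delta(q,v,q')$, and an absorbing *alarm* state $\bot\ne q_0$. The controller does not see the monitor. Let $A(\kappa)$ be the probability that the monitor ever enters $\bot$.

**Lemma 1.** *From an arena and a monitor one can construct, in polynomial time, an MDP with states $s,t$ such that:*

1. *for every strategy $\alpha$ there is a controller $\kappa$ with $A(\kappa)\le d_\alpha(s,t)$;*
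2. *for every controller $\kappa$ there is a strategy $\alpha$ with $d_\alpha(s,t)=A(\kappa)$.*

*Both statements also hold with strategies and controllers restricted to be memoryless.*

*Proof.* We compare an unmonitored copy of the arena with a monitored one. Add a fresh absorbing state $*$ to the monitor. For each vertex $v$ and monitor state $q$, the MDP has two states $(v,q)$ and $[v,q]$. Both have label $v$, unless $q=\bot$, in which case both have the fresh label $\bot$. The arena and the monitor move alternately.

- From $(v,q)$ the MDP moves to $[w,q]$, where $w$ is a successor of $v$. If $v$ is controlled, there is one action for each $w$. If $v$ is random, a single action draws $w$.
- From $[w,q]$ a single action leads to $(w,q')$ with probability $\delta(q,w,q')$.

Put $s=(v_0,*)$ and $t=(v_0,q_0)$.

A path from $s$ records only a play of the arena. So the behaviour of a strategy $\alpha$ from $s$ is a controller $\kappa$. Conversely, every $\kappa$ arises in this way from a *copying* strategy, which follows $\kappa$ from both $s$ and $t$ and ignores the monitor. Both translations preserve memorylessness. It therefore suffices to prove
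$$\sigma_\alpha(s,t)\le1-A(\kappa),\quad\text{with equality if $\alpha$ is copying.}$$

For a finite play $h$, let $a_h(w)$ be the probability under $\kappa$ that the next vertex is $w$. For $q\ne\bot$, let $U_n(h,q)$ be the probability that the monitor, in state $q$ after $h$, survives the next $n$ vertices. Then $U_0=1$ and
$$U_{n+1}(h,q)=\sum_w a_h(w)\sum_{q'\ne\bot}\delta(q,w,q')\,U_n(hw,q').\tag{1}$$

Let $\pi$ and $\rho$ be paths from $s$ and $t$ that follow $h$ and end in $(v,*)$ and $(v,q)$, with $q\neq\bot$. We claim that $\sigma_\alpha^{2n}(\pi,\rho)\le U_n(h,q)$, with equality if $\alpha$ is copying. For $n=0$ both sides are 1.

For the induction step, let $\pi_w,\rho_w$ be the extensions by the arena move to $w$. Extensions by different vertices have different labels, so only the pairs $(\pi_w,\rho_w)$ contribute. A coupling gives such a pair mass at most $a_h(w)$. Hence
$$\sigma_\alpha^{2n+2}(\pi,\rho)\le\sum_w a_h(w)\,\sigma_\alpha^{2n+1}(\pi_w,\rho_w).\tag{2}$$
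If $\alpha$ is copying, the diagonal coupling gives equality.

Next, $\pi_w$ has a single successor $\pi_{w,*}$. There is only one way to couple it with the successors $\rho_{w,q'}$ of $\rho_w$, so
$$\sigma_\alpha^{2n+1}(\pi_w,\rho_w)=\sum_{q'\ne\bot}\delta(q,w,q')\,\sigma_\alpha^{2n}(\pi_{w,*},\rho_{w,q'}).\tag{3}$$
The term $q'=\bot$ vanishes because the labels differ. Comparing (2) and (3) with (1) proves the claim. Now take $(\pi,\rho)=(s,t)$ and let $n\to\infty$. ∎

So, in either class of strategies, distance below $\theta$ is achievable exactly when alarm probability below $\theta$ is achievable.

## 4. The three lower bounds

We say that a monitor *retires* when it enters an absorbing state other than $\bot$.

### 4.1 Undecidability

Take a probabilistic automaton over an alphabet $\Sigma$, and let $P(w)$ be its probability of accepting the word $w$. The arena is the complete directed graph, with loops, on $\Sigma\cup\{\#\}$, where $\#$ is a new symbol. All vertices are controlled, and the start vertex is arbitrary.

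The monitor starts in the automaton's initial state. On a letter of $\Sigma$, it raises the alarm with probability $\frac14$, retires with probability $\frac14$, and otherwise simulates one step of the automaton. On $\#$, it retires if the automaton is in an accepting state, and raises the alarm otherwise.

On a sequence without $\#$, the alarm probability is $\frac12$. On a sequence beginning with $w\#$, where $w\in\Sigma^*$, it is
$$\tfrac12\bigl(1-2^{-|w|}\bigr)+2^{-|w|}\bigl(1-P(w)\bigr)=\tfrac12+2^{-|w|}\bigl(\tfrac12-P(w)\bigr).$$
The value $A(\kappa)$ is an average of these numbers, and the controller can produce any chosen sequence. So $A(\kappa)<\frac12$ is achievable if and only if $P(w)>\frac12$ for some $w$. Lemma 1 and (E1) prove **(b)**.

### 4.2 ∃ℝ-hardness

**Lemma 2.** *It is ∃ℝ-hard to decide whether a homogeneous integer polynomial of degree 6 takes a negative value.*

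Results of this kind are known; see also [SŠ22]. The proof uses a variant of the polynomial in [KT24].

*Proof.* Take an instance $f_1,\dots,f_m$ of (E3). Add one slack variable, write $x$ for the vector of all variables, and put
$$g(x)=\sum_i f_i(x)^2+(\|x\|^2-1)^2.$$
The instance is positive if and only if $g$ has a zero. We have $g>1$ outside the ball $\|x\|^2\le2$. So (E4) gives a polynomially bounded, efficiently computable $k$ such that either $g$ has a zero or $g\ge2^{-2^k}$ everywhere. Define
$$r(x,y)=(y_0-4)^2+\sum_{i=1}^k(y_i-y_{i-1}^2)^2+y_k^2\,g(x)-1.$$

If $g$ has a zero, then $r$ takes the value $-1$.

Conversely, suppose $r(x,y)<0$. Then each nonnegative summand is less than 1. So $y_0>3$ and, inductively, $y_i-1>y_{i-1}^2-2\ge(y_{i-1}-1)^2$. Thus $y_k>2^{2^k}$ and $g(x)<y_k^{-2}<2^{-2^k}$. Hence $g$ has a zero.

Finally, the form $z^6r(x/z,y/z)$ takes a negative value if and only if $r$ does, since by continuity we may assume $z\ne0$. ∎

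Let $p$ be such a form in $n$ variables, scaled by a positive rational so that its coefficients lie in $[-\frac12,\frac12]$. Replace each monomial $x_{i_1}\cdots x_{i_6}$, with $i_1\le\dots\le i_6$, by $(w_1)_{i_1}\cdots(w_6)_{i_6}$. This gives a multilinear form $T(w_1,\dots,w_6)$ with $T(x,\dots,x)=p(x)$. We have $|T|\le\frac12$ whenever every argument is a signed unit vector $\pm e_i$.

The arena starts at a controlled hub. Its successors are the $2n$ vectors $\pm e_i$, and each leads back to the hub. The monitor records the first six choices $w_1,\dots,w_6$, using $O(n^6)$ states. It then raises the alarm with probability $\frac12+T(w_1,\dots,w_6)$, and otherwise retires.

Under a memoryless controller, the six choices are independent and have a common mean $x$. The possible means are exactly the vectors with $\|x\|_1\le1$. By multilinearity,
$$A(\kappa)=\tfrac12+T(x,\dots,x)=\tfrac12+p(x).$$
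Since $p$ is homogeneous, $A(\kappa)<\frac12$ is achievable if and only if $p$ takes a negative value. Lemmas 1 and 2 give the lower bound in **(a)**.

### 4.3 EXPTIME-hardness

By (E2), it suffices to simulate a one-tape alternating machine that, on the given input, stays in cells $1,\dots,n$, with $n$ polynomial in the input length. We may assume that all branches halt, within $N$ steps say. We may also assume that each nonhalting state has exactly two transitions, possibly equal, for each scanned symbol. Call a configuration *winning* if the machine accepts from it, and *losing* otherwise.

The arena stores the machine state $p$ and the head position $i$, but not the tape. The start vertex leads to a vertex $\mathsf{new}$, which leads to the initial pair $(p_0,1)$. Each visit to $\mathsf{new}$ begins a *round*. The other moves are as follows.

- From $(p,i)$ with $p$ halting, the play returns to $\mathsf{new}$.
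- From any other $(p,i)$, the controller *claims* that the scanned symbol is $a$ by moving to $(p,i,a)$.
- From $(p,i,a)$, the play moves to $(p,i,a,j)$, where $j\in\{1,2\}$ selects a transition. The controller chooses $j$ if $p$ is existential. Otherwise $j$ is uniformly random.
- From $(p,i,a,j)$, the play returns to $\mathsf{new}$ with probability $\frac12$. Otherwise it moves to the pair $(p',i')$ given by the transition. The head stays put if it would leave $1,\dots,n$.

On reading $\mathsf{new}$, the monitor picks a uniformly random cell $k$ and stores $k$ with that cell's initial content. It updates the stored symbol whenever a transition writes to cell $k$. It raises the alarm if a claim about cell $k$ disagrees with the stored symbol, or if the machine enters a rejecting state. The arena and the monitor have polynomial size.

*Suppose the machine accepts.* The controller can tell the truth and stay in winning configurations in every round. Then $A(\kappa)=0$.

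*Suppose the machine rejects.* Fix any controller, and condition on everything before the start of a round. Suppose all claims in this round have been true and the current configuration is losing and nonhalting. Then either the next claim is false, or with probability at least $\frac14$ the round continues to another losing configuration. So with probability at least $4^{-N}$ the round contains a false claim or a rejecting state.

The cell $k$ is independent of the play, so the first false claim of the round is caught with probability $1/n$. The alarm is therefore raised by the end of the round with conditional probability at least $4^{-N}/n$. Almost surely there are infinitely many rounds. Hence $A(\kappa)=1$.

By Lemma 1, some strategy gives distance 0 in the first case, and every strategy gives distance 1 in the second. This proves the lower bound in **(c)**.

## 5. The upper bounds

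### 5.1 Membership in ∃ℝ

Use the chain on $S$ induced by a memoryless strategy $\alpha$. By (F1), $d_\alpha(s,t)<\theta$ if and only if some $f:S^2\to[0,1]$ satisfies $f\le\Gamma_\alpha f$ and $f(s,t)>1-\theta$.

So quantify existentially over $\alpha$, over $f$, and over a coupling $\omega_{uv}$ of the successor distributions of each pair $u,v$. Require $f(s,t)>1-\theta$, require $f(u,v)=0$ when the labels differ, and require
$$f(u,v)\le\sum_{u',v'}\omega_{uv}(u',v')f(u',v')\quad\text{for all }u,v.$$
This is a polynomial-size system of constraints of degree at most 2, which completes **(a)**.

### 5.2 Membership in EXPTIME

For $u,v\in S$, let $\sigma^*(u,v)=\sup_\alpha\sigma_\alpha(u,v)$, taken over general strategies. Note that $\sigma^*(u,u)=1$. We must decide whether $\sigma^*(s,t)>0$.

By (F1), $\sigma_\alpha(\pi,\rho)$ depends only on the two labelled probabilistic trees rooted at $\pi$ and $\rho$. This lets us *transplant* strategies. Given paths $\rho_i$ with distinct last states $u_i$, let $\beta$ act from each $u_i$ as $\alpha$ acts from $\rho_i$. Then $\sigma_\beta(u_i,u_j)=\sigma_\alpha(\rho_i,\rho_j)$. In particular,
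$$\sigma_\alpha(\pi,\rho)\le\sigma^*(\operatorname{last}\pi,\operatorname{last}\rho).\tag{4}$$
This holds trivially if the two last states coincide.

Define the *pair graph* on $S^2$. It has an edge $(u,v)\to(u',v')$ if $\ell(u)=\ell(v)$ and there are paths $umu'$ and $vm'v'$. Let
$$Z=\{(u,v):\sigma^*(u,v)=1\}.$$

**Lemma 3 (maximum principle).** *We have $\sigma^*(s,t)>0$ if and only if $Z$ is reachable from $(s,t)$ in the pair graph.*

*Proof.* For "if", we show that positivity of $\sigma^*$ propagates backwards along an edge $(u,v)\to(u',v')$. Let $\sigma_\beta(u',v')>0$. We may assume $u\ne v$. Let $\alpha$ start with the actions $m$ at $u$ and $m'$ at $v$ that witness the edge, and then act as $\beta$ started afresh. The product coupling gives
$$\sigma_\alpha(u,v)\ge\varphi(u,m)(u')\,\varphi(v,m')(v')\,\sigma_\beta(u',v')>0.$$

For "only if", let $B$ be the set of pairs from which $Z$ is unreachable, and suppose $(s,t)\in B$. The set $B$ is finite and disjoint from $Z$, so $c=\max_B\sigma^*<1$. Fix $\alpha$. We claim that
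$$\sigma_\alpha(\pi,\rho)\le c\,\sigma_\alpha^n(\pi,\rho)\qquad\text{for all $n$, whenever }(\operatorname{last}\pi,\operatorname{last}\rho)\in B.$$
If the labels differ, both sides vanish, so assume they agree. The case $n=0$ follows from (4). No edge leaves $B$, so the induction hypothesis applies to every pair of one-step extensions of $\pi$ and $\rho$. Therefore
$$\sigma_\alpha(\pi,\rho)=(\Gamma_\alpha\sigma_\alpha)(\pi,\rho)\le c\,(\Gamma_\alpha\sigma_\alpha^n)(\pi,\rho)=c\,\sigma_\alpha^{n+1}(\pi,\rho).$$
Letting $n\to\infty$ gives $\sigma_\alpha(s,t)\le c\,\sigma_\alpha(s,t)$. Hence $\sigma_\alpha(s,t)=0$. ∎

It remains to compute $Z$.

**Lemma 4.** *The supremum defining $\sigma^*(u,v)$ is attained.*

*Proof.* Choose strategies $\alpha_k$ with $\sigma_{\alpha_k}(u,v)\to\sigma^*(u,v)$. There are countably many paths, so after passing to a diagonal subsequence, $\alpha_k$ converges pointwise to a strategy $\alpha$. Let $f=\limsup_k\sigma_{\alpha_k}$. By (F1), it suffices to prove $f\le\Gamma_\alpha f$, since then $\sigma_\alpha(u,v)\ge f(u,v)=\sigma^*(u,v)$.

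Fix paths $\pi,\rho$ with equal labels; on other pairs $f$ vanishes. Let $\omega_k$ be an optimal coupling at $(\pi,\rho)$ under $\alpha_k$. All $\omega_k$ live on the same finite set of pairs of one-step extensions. So along some subsequence, $\sigma_{\alpha_k}(\pi,\rho)\to f(\pi,\rho)$ and $\omega_k$ converges to a limit $\omega$. The marginals converge too, so $\omega$ is a coupling under $\alpha$. Along this subsequence,
$$f(\pi,\rho)=\lim_k\sum_{\pi',\rho'}\omega_k(\pi',\rho')\,\sigma_{\alpha_k}(\pi',\rho')\le\sum_{\pi',\rho'}\omega(\pi',\rho')f(\pi',\rho')\le(\Gamma_\alpha f)(\pi,\rho).\qquad∎$$

Call a nonempty set $X\subseteq S$ *equalisable* if some strategy makes all its states bisimilar. By Lemma 4 and (F2), $(u,v)\in Z$ if and only if $\{u,v\}$ is equalisable.

**Lemma 5 (cf. [KT22]).** *The equalisable sets can be computed in exponential time.*

*Proof.* Let $\mathcal W$ be a family of nonempty subsets of $S$. Say that $\mathcal W$ *supports* $X$ if all states of $X$ have the same label and there exist

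- a distribution $x_u$ on the available actions, for each $u\in X$, and
- a set $F(umv)\in\mathcal W$ containing $v$, for each path $umv$ with $u\in X$,

such that the distribution of $F(umv)$ is the same for all $u\in X$. Here $m$ is drawn from $x_u$ and $v$ from $\varphi(u,m)$.

*(i) The family of equalisable sets supports each of its members.* Let $\alpha$ equalise $X$. Take $x_u=\alpha(u)$ and $F(\rho)=\{\operatorname{last}\rho':\rho'\sim\rho\}$, with bisimilarity taken under $\alpha$. The set $F(\rho)$ is equalisable: choose one such $\rho'$ for each of its states and transplant. Also, $F(\rho)$ depends only on the bisimilarity class of $\rho$. So its distribution is the same from all $u\in X$.

*(ii) If $\mathcal W$ supports each of its members, then each member is equalisable.* Fix witnesses $x^Y,F^Y$ for every $Y\in\mathcal W$, and let $X\in\mathcal W$. We tag each path starting in $X$ with a member of $\mathcal W$ that contains its last state. Paths of length zero get the tag $X$. If $\rho$ has tag $Y$ and ends in $u$, the strategy plays $x^Y_u$, and $\rho mv$ gets the tag $F^Y(umv)$.

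Paths with the same tag have the same label and the same distribution of next tags. So equality of tags, with untagged paths related only to themselves, is a bisimulation. It relates all states of $X$.

Now start with the family of all nonempty subsets of $S$, and repeatedly delete a member that the current family does not support. Support is monotone in $\mathcal W$, so by (i) no equalisable set is deleted. By (ii), only equalisable sets remain at the end.

This takes $2^{O(|S|)}$ support tests. Each test tries at most $2^{|S|^3|\mathit{Act}|}$ maps $F$. For a fixed $F$, the conditions on the $x_u$ form a linear program of polynomial size, since only sets in the image of $F$ give constraints. ∎

To decide whether some strategy has $d_\alpha(s,t)<1$, compute $Z$ by Lemma 5 and test reachability in the pair graph. This takes exponential time and is correct by Lemma 3. This completes **(c)** and the proof of the theorem. ∎

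Lemma 5 and Section 4.3 also reprove that the distance-zero problem for general strategies is EXPTIME-complete.
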